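\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathbf{g}}

\begin{document}

\title[Strong causality along geodesics]{Strong causality along geodesics\\ in Kerr and Kerr--Newman spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic extensions of the Kerr and Kerr--Newman solutions contain closed timelike curves. We prove that they satisfy the strong causality condition along geodesics, for every positive mass, non-zero rotation parameter and charge. In particular, a maximal timelike or null geodesic never intersects itself and eventually leaves every compact set. We also prove that a causal geodesic which leaves the causal region cannot re-enter it in the past of its starting point, the past being taken within that region.
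\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

\subsection{Causality violation in the Kerr family}

The Kerr--Newman metric depends on a mass $M>0$, a rotation parameter $a\neq0$ and a charge $e\in\mathbb R$. For $e=0$ it is the Kerr metric. Carter \cite{Carter} showed that its analytic extension contains closed timelike curves, and that these pass through every point when there is no horizon. It is natural to ask whether light or freely falling matter can realize this violation of causality.

For the Kerr-star spacetime with $|a|<M$, Sanzeni proved that null geodesics are neither closed nor contained in a compact set \cite{S1}, and that timelike geodesics are not closed \cite{S2}. Sanzeni and Mosani \cite{SM} excluded closed null geodesics for $|a|\geq M$ and left the timelike case in that range open. In the Kerr--Newman spacetime, Caponio, Sanzeni and Suhr \cite{CSS} found closed timelike orbits of \emph{charged} particles.

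In \cite{S1,S2,SM} a closed geodesic returns to its initial point with its initial direction. Those results therefore leave room for a geodesic which crosses itself at an angle, although such a loop would equally allow an observer to signal to their own past. A related question was raised by Chandrasekhar \cite[\S66]{Ch}: can a geodesic of the Kerr naked singularity come from large positive $r$, turn at negative $r$, and return earlier than it left? See \cite{CdFMS,dFC} and the account in \cite{SM}. Bini and de Felice \cite{BdF} excluded this for null geodesics of constant latitude.

\subsection{Results}

Let $K^*$ be the Kerr--Newman-star spacetime and $\mathcal M$ its maximal analytic extension, both recalled in \S\ref{sec:space}. No relation between $M$, $a$ and $e$ is assumed. Causal means timelike or null.

\begin{thm}\label{main}
Let $\mathcal X$ be $K^*$ or $\mathcal M$. For every $p\in\mathcal X$ and every neighbourhood $U$ of $p$ there is a neighbourhood $U'\subset U$ of $p$ such that every causal geodesic segment with both endpoints in $U'$ is contained in $U$.
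\end{thm}

This is the strong causality condition with curves replaced by geodesics.

\begin{cor}\label{cor:embedded}
Every maximal causal geodesic of $K^*$ or $\mathcal M$ is injective and proper. In particular, there are no closed causal geodesics and no causal geodesic loops, and no causal geodesic is totally or partially imprisoned in a compact set.
\end{cor}

The corollary contains the nonexistence theorems of \cite{S1,S2,SM} and settles the problem left open in \cite{SM}. To our knowledge, the absence of loops is new even for null geodesics in the slowly rotating Kerr spacetime.

The second theorem concerns Chandrasekhar's question. Put $r_0:=e^2/2M$. The region $\mathcal C:=\{r\geq r_0\}\subset K^*$ carries a time function. For the Kerr metric it is $\{r\geq0\}$.

\begin{thm}\label{second}
Let $\gamma$ be a future-directed causal geodesic segment of $K^*$ from $p\in\mathcal C$ to $q\in\mathcal C$, which is allowed to leave $\mathcal C$. Then there is no future-directed causal curve in $\mathcal C$ from $q$ to $p$. If $\gamma$ leaves $\mathcal C$ and does not meet a horizon, then the Boyer--Lindquist time satisfies
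\begin{equation}\label{eq:delay}
t(q)-t(p)>r(p)+r(q)-4\sqrt{r_0^2+a^2}.
\end{equation}
\end{thm}

Thus, in the Kerr naked singularity, a causal geodesic which starts and ends in $\{r\geq2|a|\}$ always ends at a later time $t$. The answer to the question above is negative.

\begin{oss}
Causal geodesics cannot be replaced by orbits of the Lorentz force, by \cite{CSS}. Nor can they be replaced by spacelike geodesics: for $e=0$, the equatorial orbits of $\partial_\phi$ at $r^3=Ma^2$ are closed spacelike geodesics, because $\g(\partial_\phi,\partial_\phi)$ is positive and critical there.
\end{oss}

\subsection{Space of null geodesics}

Low \cite{Low} showed that the null geodesics of a strongly causal spacetime form a smooth, possibly non-Hausdorff, manifold. Understanding this space for the Kerr metric was the motivation for \cite{S1}. Theorem \ref{main} is enough to carry out Low's construction.

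\begin{cor}\label{cor:manifold}
The space of unparametrized maximal null geodesics of $K^*$, or of $\mathcal M$, is a smooth five-dimensional contact manifold, not necessarily Hausdorff.
\end{cor}

\subsection{Geodesic motion and method}

We use Carter's separated equations of motion \cite{Carter}, which are studied in detail in \cite{Ch,ON}. From \cite{S1} we take the use of $t$ as a time function near the inner horizon and the description of the polar motion by two roots $u_\pm$. The trigonometric substitution in Lemma \ref{lem:theta} is the usual one leading to elliptic integrals, compare \cite{KL,S1}.

The proofs in \cite{S1,S2} estimate the increment of $t$ over a full polar oscillation at constant radius. This gives no control on arbitrary segments, and we estimate the angle $\phi$ instead. A causal geodesic can lose time only by rotating against its own angular momentum. We show that, whenever $t$ fails to increase, this backward rotation is at most $\sqrt3\,\pi$ on every segment. The constant is not claimed to be optimal. What matters is that it is less than a full turn.

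\subsection{Organization of the paper}

The spacetimes are described in \S\ref{sec:space} and their geodesic equations in \S\ref{sec:geod}. The bound on the backward rotation is proved in \S\ref{sec:prop}. Theorem \ref{main} and its corollaries are proved in \S\ref{sec:main}, and Theorem \ref{second} in \S\ref{sec:second}. Appendix \ref{app} contains three elementary estimates.

\section{\textbf{The Kerr--Newman-star spacetime}}\label{sec:space}

\subsection{The metric and its blocks}

Set
\[
f(r):=2Mr-e^2,\qquad \Delta(r):=r^2+a^2-f(r),\qquad \rho^2:=r^2+a^2\cos^2\theta .
\]
Let $K^*$ be $\mathbb R^2\times S^2$, with coordinates $(t^*,r,\theta,\phi^*)$, minus the ring $\{\rho=0\}$. With
\[
\tau:=t^*-r,\qquad X:=\big((r+ia)\sin\theta\,\exp(i\phi^*),\ r\cos\theta\big)\in\mathbb C\times\mathbb R,
\]
the metric has the Kerr--Schild form
\begin{equation}\label{eq:KS}
\g=-d\tau^2+|dX|^2+\frac{f}{\rho^2}\,(dt^*-a\sin^2\theta\,d\phi^*)^2 .
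\end{equation}
The map $(\tau,X)$ is a local diffeomorphism. The null coordinate field $-\partial_r^*$ is declared future-directed. For $e=0$ and $|a|<M$ this is the Kerr-star spacetime of \cite{ON,S1}.

The real zeros $r_-\leq r_+$ of $\Delta$, if there are any, define the \emph{horizons}. They satisfy $r_->r_0$. If there are none, we put $r_-:=+\infty$. The components of $\{\Delta\neq0\}$ are the \emph{blocks}, and $\mathrm{III}$ denotes the block $\{r<r_-\}$. On a block, Boyer--Lindquist coordinates are defined by
\[
\tau=t+S(r),\qquad \phi^*=\phi+\mathcal A(r),\qquad S'=f/\Delta,\qquad \mathcal A'=a/\Delta,
\]
and in these coordinates
\begin{equation}\label{eq:BL}
\g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2 .
\end{equation}

A block with $\Delta>0$ is called \emph{stationary}. On it $V:=(r^2+a^2)\partial_t+a\partial_\phi$ is timelike and future-directed, and the reflection $(t,\phi)\mapsto(-t,-\phi)$ is an isometry reversing the time orientation.

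The horizons are closed null hypersurfaces. A causal geodesic therefore either is a generator of a horizon or meets it only transversally. A future-directed one crosses with $r$ decreasing. In particular, a causal geodesic never returns to a block which it has left.

\subsection{The causal region}

Note that $\mathcal C=\{f\geq0\}$.

\begin{lem}\label{lem:C}
Every future-directed causal vector at a point of $\mathcal C$ satisfies $d\tau>0$ and $d\tau\geq|dX|$. At points of $\mathcal C$ in a stationary block it also satisfies $d(t-S)>0$ and $dt>0$.
\end{lem}

\begin{proof}
By \eqref{eq:KS}, such a vector is causal for $-d\tau^2+|dX|^2$. The sign of $d\tau$ is fixed by $d\tau(-\partial_r^*)=1$. The reflection turns $d(t+S)>0$ into $d(t-S)>0$, and adding the two gives $dt>0$.
\end{proof}

\subsection{The maximal extension}

If there are no horizons, then $\mathcal M:=K^*$. Otherwise $\mathcal M$ is the usual infinite chain of blocks, with no periodic identifications; see \cite{BL,Carter}, \cite[\S5.6]{HE} and \cite[Ch.~3]{ON}. In each stationary block we choose the sign of $(t,\phi)$ so that $V$ is future-directed. We use only the following standard features of the construction.

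\begin{enumerate}
\item[(M1)] The complement of the blocks is a union of closed null hypersurfaces, the \emph{long horizons}. Each divides $\mathcal M$ into an open past side and an open future side. Two of them can meet only if $r_-<r_+$, and then they meet transversally in a spacelike \emph{crossing sphere}.
\item[(M2)] A point which is not on a crossing sphere lies in an open copy of $K^*$, possibly time-reversed. This copy is the intersection of the future side of one long horizon with the past side of another.
\item[(M3)] If $H_1$ and $H_2$ meet, then the intersection of the future side of $H_1$ with the past side of $H_2$ is a stationary block. In this block $t\to-\infty$ at the boundary points in $H_1\setminus H_2$, and $t\to+\infty$ at those in $H_2\setminus H_1$.
\end{enumerate}

\section{\textbf{Geodesics in a stationary block}}\label{sec:geod}

Changing the sign of $\phi$ and rescaling the metric by a constant, \emph{we assume from now on that $a=1$}. In this section and the next, $\gamma$ is a compact future-directed causal geodesic segment in a stationary block. We write $[t]$, $[\phi]$, $[X]$, etc.\ for the final value minus the initial value along a segment. When the segment avoids the axis, $\phi$ is lifted continuously to $\mathbb R$.

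\subsection{Constants of motion}

Besides $E:=-\g(\gamma',\partial_t)$, $L:=\g(\gamma',\partial_\phi)$ and $\mu^2:=-\g(\gamma',\gamma')$, with $\mu\geq0$, there is Carter's constant $K$. If $L\neq0$, then $\gamma$ avoids the axis. Define
\[
P:=(r^2+1)E-L,\qquad D:=L-E\sin^2\theta,\qquad N:=K+\mu^2r^2 .
\]
Since $P=-\g(\gamma',V)$, we have $P>0$ along $\gamma$. Expanding $\g(\gamma',\gamma')$ in Boyer--Lindquist coordinates gives
\begin{equation}\label{eq:action}
Et'=L\phi'+\frac{\rho^2}{\Delta}\,r'^2+\rho^2\theta'^2+\mu^2 ,
\end{equation}
where $L\phi'$ is read as $0$ if $L=0$.

\subsection{Equations of motion}

A prime on a coordinate denotes the derivative in the affine parameter $s$. A dot denotes the derivative in the parameter $\lambda$ defined by $ds=\rho^2d\lambda$.

\begin{prop}[\cite{Carter}]
Away from the axis,
\begin{equation}\label{eq:motion}
\begin{aligned}
\dot t&=\frac{(r^2+1)P}{\Delta}+D, &\qquad \dot r^2&=R(r):=P^2-\Delta N,\\
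\dot\phi&=\frac P\Delta+\frac D{\sin^2\theta}, & \dot\theta^2&=\Theta(\theta):=K-\mu^2\cos^2\theta-\frac{D^2}{\sin^2\theta}.
\end{aligned}
\end{equation}
Moreover $\ddot r=\frac12R'(r)$ and $\ddot\theta=\frac12\Theta'(\theta)$.
\end{prop}

\begin{lem}\label{lem:E}
If $\gamma$ meets $\{f<0\}$, then $E>\mu$.
\end{lem}

\begin{proof}
Where $f<0$ we have $\g(\partial_t,\partial_t)=-1+f/\rho^2<-1$ and $\g(\partial_t,V)=-\Delta<0$. So $\partial_t$ is timelike and future-directed, and $E>0$. If $\mu>0$, the reverse Cauchy--Schwarz inequality gives $E\geq\mu\sqrt{1-f/\rho^2}>\mu$.
\end{proof}

\section{\textbf{Properties of causal geodesics}}\label{sec:prop}

\begin{defn}
The segment $\gamma$ is of \emph{type A} if $\gamma\subset\mathcal C$ or $L\leq0$. Otherwise it is of \emph{type B}. A segment of type B is \emph{retrograde} if $\dot\phi<0$ somewhere on it.
\end{defn}

\subsection{Geodesics of type A}

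\begin{prop}\label{prop:A}
Along a segment of type A, the function $t$ is strictly increasing.
\end{prop}

\begin{proof}
At points of $\mathcal C$ we have $t'>0$ by Lemma \ref{lem:C}. At the other points $L\leq0$, $E>0$ and $\Delta>1$. If $L<0$, then
\[
\dot\phi=L\Big(\frac1{\sin^2\theta}-\frac1\Delta\Big)+\frac{Ef}{\Delta}<0,
\]
so $t'>0$ by \eqref{eq:action}.

If $L=0$, then \eqref{eq:action} gives $t'\geq0$. Suppose that $t'$ vanishes on an interval. Then $\mu=0$, and $r$ and $\theta$ are constant there. Since $\gamma'\neq0$, the geodesic is off the axis. Now $\Theta=K-E^2\sin^2\theta$, so $\Theta=\Theta'=0$ forces $\theta=\pi/2$ and $K=E^2$. Hence $R=E^2(r^4+r^2+2Mr-e^2)$, and
\[
0=rR'-R=E^2(3r^4+r^2+e^2).
\]
This gives $r=0$, which puts $\gamma$ on the ring, a contradiction.
\end{proof}

\subsection{Geodesics of type B}

Let $\gamma$ be of type B. By Lemma \ref{lem:E} we can define
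\[
k:=\sqrt{E^2-\mu^2}>0,\qquad v:=k/E\in(0,1],\qquad \ell:=L/k>0 .
\]
In terms of $u:=\cos^2\theta$, the function $\Theta\sin^2\theta$ is the quadratic polynomial
\[
\mathcal U(u)=(1-u)(K-\mu^2u)-(L-E+Eu)^2,
\]
with leading coefficient $-k^2$. It is non-negative along $\gamma$, and $\mathcal U(1)=-L^2<0$. Therefore
\begin{equation}\label{eq:roots}
\mathcal U(u)=k^2(u_+-u)(u-u_-),\qquad u_-\leq\cos^2\theta\leq u_+<1,\qquad \ell^2=(1-u_+)(1-u_-).
\end{equation}
The root $u_-$ may be negative. From $\mathcal U(u_+)=0$ we get
\begin{equation}\label{eq:K}
K\geq\mu^2u_+\geq0 .
\end{equation}
Since $\mathcal U(-r^2)=(r^2+1)N-P^2$, we also have
\begin{equation}\label{eq:R}
R(r)=k^2(r^2+u_+)(r^2+u_-)+f(r)N(r).
\end{equation}
Put
\[
m:=1-\ell,\qquad b:=\sqrt{u_+u_-}\ \text{ if }u_->0,\qquad b:=0\ \text{ if }u_-\leq0 .
\]

\begin{lem}\label{lem:point}
Let $\gamma$ be retrograde. Then $0<m\leq u_+$ and $b\leq m$. The function $N$ is positive along $\gamma$ and at every $r\neq0$. Moreover
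\begin{equation}\label{eq:point}
\dot\phi\geq k(\ell\cot^2\theta-b)-k(m-b)\,\frac{\max\{r^2-b,0\}}{r^2+m}.
\end{equation}
\end{lem}

\begin{proof}
Since $R\geq0$ and $P,\Delta>0$, we have $P/\Delta\geq N/P$. Also
\[
(E-L)P-N=(k^2-EL)r^2-\mathcal U(0)=(k^2-EL)r^2+k^2u_+u_- .
\]
Inserting these in $\dot\phi=L\cot^2\theta-(E-L)+P/\Delta$ gives
\begin{equation}\label{eq:point0}
\dot\phi\geq k\ell\cot^2\theta-k\,\frac{(v-\ell)r^2+vu_+u_-}{r^2+1-v\ell}.
\end{equation}
The denominator equals $P/E$ and is positive.

If $\ell\geq1$, then $u_-\leq0$ by \eqref{eq:roots}, and \eqref{eq:point0} gives $\dot\phi\geq0$. Hence $\ell<1$, that is, $m>0$. By \eqref{eq:roots} we have $\ell\geq1-u_+$, and if $u_->0$ the Cauchy--Schwarz inequality gives $b+\ell\leq1$. Thus $b\leq m\leq u_+$.

If $K=\mu=0$, then $\Theta\geq0$ forces $D=0$, so that $\dot\phi=P/\Delta>0$. This case is therefore excluded, and \eqref{eq:K} gives $N\geq\mu^2(r^2+u_+)>0$ if $\mu>0$, and $N=K>0$ if $\mu=0$.

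Finally, since $v\leq1$ and $u_+u_-\leq b^2$, the fraction in \eqref{eq:point0} is at most
\[
\frac{mr^2+b^2}{r^2+m}=b+(m-b)\frac{r^2-b}{r^2+m}.\qedhere
\]
\end{proof}

We estimate the two terms of \eqref{eq:point} separately.

\subsection{The $\theta$-motion}

\begin{lem}\label{lem:theta}
Let $\gamma$ be retrograde. For parameters $\lambda_1<\lambda_2$ put
\[
J:=\int_{\lambda_1}^{\lambda_2}k(\ell\cot^2\theta-b)\,d\lambda .
\]
\begin{enumerate}
\item We have $J\geq-\pi\sqrt b$.
\item If $u_->0$, then $J\geq-\vartheta(\lambda_1)-\vartheta(\lambda_2)$, where $\vartheta:=\arccos(\ell/\sin\theta)\in[0,\pi/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u_-\leq0$, then $b=0$ and $J\geq0$. Assume $u_->0$, and put
\[
c:=|\cos\theta|,\qquad c_\pm:=\sqrt{u_\pm},\qquad s_\pm:=\sqrt{1-u_\pm},
\]
so that $b=c_+c_-$ and $\ell=s_+s_-$. There is a function $\psi(\lambda)$ with
\[
\cos^2\theta=c_+^2\cos^2\psi+c_-^2\sin^2\psi,\qquad \sin^2\theta=s_+^2\cos^2\psi+s_-^2\sin^2\psi,\qquad \dot\psi=kc .
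\]
Indeed, solve $\dot\psi=k(c_+^2\cos^2\psi+c_-^2\sin^2\psi)^{1/2}$. Then $c_+^2\cos^2\psi+c_-^2\sin^2\psi$ and $u$ both solve $\ddot u=\frac{d}{du}(2u\,\mathcal U(u))$, and their initial data can be matched by the choice of the initial value of $\psi$.

Let $\zeta(\psi)\in(-\pi/2,\pi/2)$ be the oriented angle from the vector $(c_+\cos\psi,c_-\sin\psi)$ to the vector $(s_+\cos\psi,s_-\sin\psi)$. It is $\pi$-periodic. The polar angles of the two vectors have $\psi$-derivatives $b/\cos^2\theta$ and $\ell/\sin^2\theta$. Hence
\[
\zeta_\psi=\frac{\ell}{\sin^2\theta}-\frac b{\cos^2\theta},\qquad J=\int c\,\zeta_\psi\,d\psi .
\]
Let $\kappa:=\sqrt{b/(b+\ell)}<1$. Then $\zeta_\psi$ has the sign of $c-\kappa$, so
\begin{equation}\label{eq:zeta}
c\,\zeta_\psi\geq\kappa\,\zeta_\psi .
\end{equation}

(1) By \eqref{eq:zeta}, every $\psi$-interval of length $\pi$ contributes a non-negative amount to $J$. On the remaining shorter interval we use $c\,\zeta_\psi\geq-b/c$. Since $\int_0^\pi b\,c^{-2}d\psi=\pi$, the Cauchy--Schwarz inequality gives $J\geq-\int_0^\pi(b/c)\,d\psi\geq-\pi\sqrt b$.

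(2) By \eqref{eq:zeta}, it suffices to prove $\kappa|\zeta|\leq\vartheta$. Put $x:=|\cos\psi|$ and $d:=c_+s_+x^2+c_-s_-(1-x^2)$. Then
\[
\tan|\zeta|=\frac{(c_+s_--c_-s_+)\,x|\sin\psi|}{d}\leq\frac{c_+s_-\,x|\sin\psi|}{d},
\]
\[
\tan\vartheta=\frac{(s_+^2c_-^2\cos^2\psi+s_-^2c_+^2\sin^2\psi)^{1/2}}{\ell}\geq\frac{c_+s_-|\sin\psi|}{\ell}.
\]
As $\tan(\kappa|\zeta|)\leq\kappa\tan|\zeta|$, it remains to check that $\kappa\ell x\leq d$.

The number $\kappa^2/(1-\kappa^2)=b/\ell$ is the geometric mean of the two numbers $u_\pm/(1-u_\pm)$, so $\kappa\leq c_+$. Thus $z:=\kappa s_-/c_+\leq1$. From $\kappa^2\leq b/\ell$ we get $z^2\leq c_-s_-/(c_+s_+)$. Therefore
\[
\frac{d-\kappa\ell x}{c_+s_+}\geq x^2+z^2(1-x^2)-zx=(x-z)^2+zx(1-zx)\geq0 .\qedhere
\]
\end{proof}

\subsection{The $r$-motion}

\begin{lem}\label{lem:r}
Let $\gamma$ be retrograde, and write $y:=|r|$.
\begin{enumerate}
\item If $u_-\leq0$, then $y>\sqrt{-u_-}$ along $\gamma$.
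\item Every component of the parameter set $\{y>\sqrt b\}$ contains an endpoint of $\gamma$. This set is the union of at most two intervals, called \emph{branches}, on each of which $y$ is strictly monotone.
\item On a branch on which $y$ has infimum $y_1$, we have $y_1>0$ and
\begin{equation}\label{eq:R1}
R\geq k^2(y^2+m)(y-y_1)(y-\sqrt b).
\end{equation}
If $r>0$ on the branch, then also
\begin{equation}\label{eq:R2}
R\geq k^2(y^2+m)(y^2-y_1^2).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Fix a sign $\epsilon=\pm1$. For $y>0$, equation \eqref{eq:R} reads $R(\epsilon y)=yN(y)H(y)$, where
\[
H:=k^2wh+F,\qquad w(y):=\frac{y^2+u_+}{N(y)},\qquad h(y):=y+\frac{u_-}y,\qquad F(y):=2\epsilon M-\frac{e^2}y .
\]
The function $F=f(\epsilon y)/y$ is non-decreasing. The function $w$ is positive, and it is non-decreasing by \eqref{eq:K}. Put $y_*:=\sqrt b$ if $u_->0$ and $y_*:=\sqrt{-u_-}$ otherwise. Since $b\geq u_-$, we have $h>0$ and $h'>0$ on $(y_*,\infty)$. Hence $H'>0$ on $(y_*,\infty)$.

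(1) Take a point $r=\epsilon y_0$ of $\gamma$ with $f<0$. By \eqref{eq:R} we have $y_0^2+u_->0$, so $y_0>y_*$ and $F(y_0)<0$. For $y_*<y\leq y_0$,
\[
H(y)\leq k^2w(y_0)h(y)+F(y_0),
\]
and $h(y)\to0$ as $y\downarrow y_*$. So $R(\epsilon y)<0$ for $y$ slightly larger than $y_*$, and $\gamma$ cannot cross these radii.

(2) At a point of $\gamma$ with $y>\sqrt b$ we have $y>y_*$, by definition or by (1). If $\dot y=0$ there, then $H=0$ and $\ddot y=\frac12yNH'>0$. So $y$ has no interior local maximum in $\{y>\sqrt b\}$, and all its critical points there are strict minima. It follows that every component contains an endpoint, and that $y$ is strictly monotone on a component containing only one endpoint. If the whole segment is a component, then $y$ has at most one critical point, and we cut the segment there.

(3) We have $y_1\geq y_*$, with strict inequality if $u_-\leq0$. Thus $y_1>0$, $h(y_1)>0$ and $H(y_1)\geq0$. For $y\geq y_1$,
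\[
H(y)\geq H(y)-H(y_1)\geq k^2w(y)\big(h(y)-h(y_1)\big).
\]
Multiplying by $yN$ gives $R\geq k^2(y^2+u_+)(y-y_1)(y-u_-/y_1)$. Since $u_+\geq m$ and $u_-/y_1\leq\sqrt b$, we obtain \eqref{eq:R1}.

If $r>0$, we argue in the same way with $R/N=k^2w(y)(y^2+u_-)+f(y)$. Since $f$ is increasing, $R/N\geq k^2w(y)(y^2-y_1^2)$, and \eqref{eq:R2} follows.
\end{proof}

\subsection{Backward rotation}

\begin{prop}\label{prop:B}
On every subsegment of a segment of type B,
\[
[\phi]\geq-\sqrt3\,\pi>-2\pi .
\]
Consequently $[t]\geq-\sqrt3\,\pi$ on every future-directed causal geodesic segment in a stationary block.
\end{prop}

\begin{proof}
For the first claim we may assume that $\gamma$ is retrograde. Integrate \eqref{eq:point} over the subsegment. The first term contributes at least $-\pi\sqrt b$, by Lemma \ref{lem:theta}(1). The second term vanishes outside the branches, of which there are at most two. On a branch $d\lambda=|dy|/\sqrt R$. By \eqref{eq:R1} and Lemma \ref{lem:A1}, each branch contributes at least $-\pi\sqrt{(1-b)/2}$. Hence, by the Cauchy--Schwarz inequality,
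\[
[\phi]\geq-\pi\big(\sqrt b+\sqrt2\sqrt{1-b}\,\big)\geq-\sqrt3\,\pi .
\]

For type A, the second claim follows from Proposition \ref{prop:A}. For type B, equation \eqref{eq:action} gives $[t]\geq v\ell\,[\phi]$. Either $[\phi]\geq0$, or $\gamma$ is retrograde and $v\ell<1$. In both cases $[t]\geq-\sqrt3\,\pi$.
\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}\label{sec:main}

\subsection{Strategy of the proof}

Suppose that the theorem fails at $p$. Then there are a neighbourhood $U$ of $p$ and future-directed causal geodesics $\gamma_n:[0,s_n]\to\mathcal X$, none of them contained in $U$, with
\[
\gamma_n(0)\to p,\qquad\gamma_n(s_n)\to p .
\]
Normalize $\gamma_n'(0)$ by an auxiliary Riemannian metric. After passing to a subsequence, $\gamma_n'(0)$ converges to a non-zero future-directed causal vector at $p$, and $s_n\to s_\infty\in[0,\infty]$. Let $\beta$ be the maximal geodesic with this initial vector. The maximal extensions of the $\gamma_n$ converge to $\beta$ in $C^1$ on compact parameter intervals. Since $\gamma_n$ leaves $U$, we have $s_\infty>0$. Fix a small $\varepsilon\in(0,s_\infty)$.

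We first treat $K^*$, distinguishing $p\in\mathrm{III}$ from $r(p)\geq r_-$, and then $\mathcal M$.

\subsection{Case $p\in\mathrm{III}$}

For large $n$ the segment $\gamma_n$ lies in $\mathrm{III}$. Let $[t]_n$ and $[\phi]_n$ be its increments, so that $[t]_n\to0$. We may assume that all the $\gamma_n$ have the same type.

\subsubsection{Type A}
The function $t$ increases along $\gamma_n$ and $[t]_n\to0$, so $t$ is constant on $\beta|_{[0,\varepsilon]}$. This limit segment is again of type A, which contradicts Proposition \ref{prop:A}.

\subsubsection{Type B}
The constants $E_n,L_n>0$ of $\gamma_n$ converge to the constants $E,L\geq0$ of $\beta$. We claim that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}L_n[\phi]_n\geq0 .
\end{equation}
If $L=0$, this follows from $[\phi]_n\geq-\sqrt3\,\pi$. If $L>0$, then $p$ is off the axis, so the distance from $[\phi]_n$ to $2\pi\mathbb Z$ tends to $0$. Since $[\phi]_n\geq-\sqrt3\,\pi>-2\pi$, we get $\liminf[\phi]_n\geq0$, and the claim follows.

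Integrating \eqref{eq:action} gives
\[
E_n[t]_n=L_n[\phi]_n+\int_0^{s_n}\Big(\frac{\rho^2}\Delta r'^2+\rho^2\theta'^2+\mu_n^2\Big)ds .
\]
The left side tends to $0$. By \eqref{eq:liminf}, both terms on the right tend to $0$. Hence $\beta$ is null, and $r$ and $\theta$ are constant on $\beta|_{[0,\varepsilon]}$. By \eqref{eq:action}, we have $Et'=L\phi'$ there.

If $L=0$, then $\beta|_{[0,\varepsilon]}$ is of type A, so $t$ is not constant on it and $E=0$. But then $P=0$, which is impossible.

So $L>0$, and therefore $[\phi]_n\to0$. The inequality $P>0$ gives $E>0$. By \eqref{eq:motion}, $t'$ and $\phi'$ are constant on $[0,\varepsilon]$. They do not both vanish and $Et'=L\phi'$, so $\phi'\neq0$. Thus $\beta$ is an orbit of a Killing field $t'\partial_t+\phi'\partial_\phi$ with constant coefficients, and it is defined on all of $\mathbb R$.

If $s_\infty<\infty$, then $[\phi]_n\to\phi's_\infty\neq0$, a contradiction. If $s_\infty=\infty$, choose $\sigma>0$ with $|\phi'|\sigma=2\pi$. The increments of $\phi$ along $\gamma_n$ over $[0,\sigma]$ and $[\sigma,s_n]$ then converge to $2\pi$ and $-2\pi$, in some order. This contradicts Proposition \ref{prop:B}.

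\subsection{Case $p\in K^*$, $r(p)\geq r_-$}

We have $[\tau]_n\to0$. If infinitely many $\gamma_n$ lie in $\mathcal C$, then $\tau$ increases along them and is constant on $\beta|_{[0,\varepsilon]}$. This contradicts Lemma \ref{lem:C}.

So we may assume that every $\gamma_n$ enters $\{r<r_0\}$. It then stays in $\mathrm{III}$. Hence its final radius $r_n$ tends to $r_-$ from below. Cut $\gamma_n$ at its first and last points on $\{r=r_0\}$. On the first piece $[\tau]\geq0$, by Lemma \ref{lem:C}. On the second piece $[\tau]=[t]\geq-\sqrt3\,\pi$, by Proposition \ref{prop:B}. On the third piece $t-S=\tau-2S$ increases, again by Lemma \ref{lem:C}. Altogether
\[
[\tau]_n\geq-\sqrt3\,\pi+2\int_{r_0}^{r_n}\frac f\Delta\,dr\longrightarrow+\infty,
\]
because $f(r_-)>0$ and $\Delta(r_-)=0$. This contradiction proves the theorem for $K^*$.

\subsection{The maximal extension}

A future-directed causal geodesic can cross a long horizon only from its past side to its future side. So a causal geodesic segment with both endpoints in one of the copies of $K^*$ from (M2) stays in that copy. The statement of the theorem does not depend on the time orientation. It therefore remains to treat a point $p$ on a crossing sphere $H_1\cap H_2$.

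Normalizing the final tangent vectors of the $\gamma_n$ gives, along a subsequence, a second future-directed causal geodesic $\tilde\beta$ with $\tilde\beta(0)=p$. For small $\varepsilon$ there are points $x_n\to\beta(\varepsilon)$ and $\tilde x_n\to\tilde\beta(-\varepsilon)$ on $\gamma_n$ such that the initial piece up to $x_n$ and the final piece from $\tilde x_n$ lie in $U$. Since $\gamma_n$ leaves $U$, the point $x_n$ precedes $\tilde x_n$.

A causal vector at $p$ is transversal to at least one of $H_1$ and $H_2$. Label them so that $\beta$ is transversal to $H_1$. For large $n$ the point $x_n$, and hence $\tilde x_n$, is on the future side of $H_1$. So $\tilde\beta$ cannot be transversal to $H_1$. It is therefore a generator of $H_1$ and is transversal to $H_2$. Now $\tilde x_n$, and hence $x_n$, is on the past side of $H_2$, so that $\beta$ is a generator of $H_2$.

By (M3), the segment from $x_n$ to $\tilde x_n$ lies in a stationary block, with $t(x_n)\to+\infty$ and $t(\tilde x_n)\to-\infty$. This contradicts Proposition \ref{prop:B} and completes the proof. \qed

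\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:embedded}]
By Theorem \ref{main}, a causal geodesic loop at $p$ would lie in every neighbourhood of $p$, which is absurd.

Suppose that a maximal causal geodesic $\gamma$ is not proper. Reversing the parameter if necessary, there are $s_j$ increasing to the upper end of its domain with $\gamma(s_j)\to p$. By Theorem \ref{main}, every neighbourhood of $p$ contains a final part of $\gamma$. On the other hand, a subsequence of the normalized vectors $\gamma'(s_j)$ converges to a non-zero vector at $p$. The geodesic with this initial vector leaves some closed neighbourhood of $p$. By continuous dependence on initial data, $\gamma$ leaves that neighbourhood after arbitrarily late parameters $s_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
The space in question is the leaf space of the geodesic foliation on the bundle of null directions. Given $p$, choose a neighbourhood $U$ carrying a function $T$ with timelike gradient, and let $U'$ be an open neighbourhood as in Theorem \ref{main}. A null geodesic meets the spacelike hypersurface $Z:=U'\cap\{T=T(p)\}$ at most once. Indeed, a segment between two intersection points would lie in $U$, where $T$ is strictly monotone along it.

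The null directions over $Z$ thus form a transversal which meets each leaf at most once. It is canonically the spherical cotangent bundle of $Z$. As in \cite{Low}, these transversals are the charts of a smooth structure. The transition maps are given by the geodesic flow. This flow preserves the Liouville form on null covectors, and the form vanishes on the flow direction, so the transition maps are contactomorphisms.
\end{proof}

\section{\textbf{Proof of Theorem \ref{second}}}\label{sec:second}

The theorem follows from an estimate for a single excursion out of $\mathcal C$.

\begin{prop}\label{prop:exc}
Let $\gamma$ be a future-directed causal geodesic segment in $\mathrm{III}$ which meets $\{r<r_0\}$ and has both endpoints on $\{r=r_0\}$. Then $[t]+|[X]|>0$.
\end{prop}

\begin{proof}
For type A this follows from Proposition \ref{prop:A}. Let $\gamma$ be of type B. Since $r$ is not constant, \eqref{eq:action} gives $[t]>v\ell\,[\phi]$. We may therefore assume that $[\phi]=-2\omega<0$, so that $\gamma$ is retrograde. It suffices to prove that
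\begin{equation}\label{eq:chord}
|[X]|\geq2\ell\omega .
\end{equation}
Let $\theta_1,\theta_2$ be the values of $\theta$ at the endpoints. Let $\chi$ be the distance between two points of the plane with polar radii $\sin\theta_1,\sin\theta_2$ whose polar angles differ by $2\omega$. The first component of $X$ shows that
\[
|[X]|\geq\sqrt{1+r_0^2}\;\chi .
\]

\smallskip\noindent\emph{Case $r_0^2\leq b$.}
Here $u_->0$. Otherwise $b=r_0=0$, which contradicts Lemma \ref{lem:r}(1). By Lemma \ref{lem:r}(2), we have $r^2\leq b$ along all of $\gamma$. So \eqref{eq:point} and Lemma \ref{lem:theta}(2) allow us to write
\[
2\omega=\omega_1+\omega_2,\qquad 0\leq\omega_i\leq\arccos(\ell/\sin\theta_i).
\]
Split the angle between the two points accordingly, and project onto the line orthogonal to the dividing ray. Since $\sin\theta_i\geq\ell/\cos\omega_i$, we obtain
\[
\chi\geq\sin\theta_1\sin\omega_1+\sin\theta_2\sin\omega_2\geq\ell(\tan\omega_1+\tan\omega_2)\geq2\ell\omega .
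\]

\smallskip\noindent\emph{Case $r_0^2>b$.}
By Lemma \ref{lem:r}(2) there are two branches. Both lie in $\{r>0\}$ and run between $r_0$ and the same radius $y_1\geq\sqrt b$. Define $\delta,\alpha\in[0,\pi/2)$ by
\[
\sin\delta=\sqrt b,\qquad \cos^2\alpha=\frac{1+y_1^2}{1+r_0^2}.
\]
Integrate \eqref{eq:point}, using Lemma \ref{lem:theta}(1) for the first term, and \eqref{eq:R2} and Lemma \ref{lem:A2} for the second. This gives
\[
\omega\leq\frac\pi2\sin\delta+\frac{\alpha}{\sqrt2}\cos^2\delta .
\]
By Lemma \ref{lem:A3}, $\sin\omega\geq\omega\cos\delta\cos\alpha$. Moreover
\[
\chi^2=(\sin\theta_1-\sin\theta_2)^2+4\sin\theta_1\sin\theta_2\sin^2\omega\geq4(1-u_+)\sin^2\omega .
\]
Hence
\[
|[X]|^2\geq4\omega^2(1-u_+)(1-b)(1+y_1^2).
\]
If $u_->0$, then $(1-b)(1+y_1^2)\geq1-b^2\geq1-u_-$. If $u_-\leq0$, then $b=0$, and $1+y_1^2\geq1-u_-$ by Lemma \ref{lem:r}(1). In both cases \eqref{eq:chord} follows from $\ell^2=(1-u_+)(1-u_-)$.
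\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $\gamma\subset\mathcal C$, then $\tau(q)>\tau(p)$, and the first claim follows from Lemma \ref{lem:C}.

Otherwise, let $p_0$ and $q_0$ be the first and last points of $\gamma$ on $\{r=r_0\}$. The pieces from $p$ to $p_0$ and from $q_0$ to $q$ lie in $\mathcal C$. The middle piece lies in $\mathrm{III}$, and on it $[\tau]=[t]$. By Proposition \ref{prop:exc},
\begin{equation}\label{eq:mid}
\tau(q_0)-\tau(p_0)>-|X(q_0)-X(p_0)| .
\end{equation}
A future-directed causal curve in $\mathcal C$ from $q$ to $p$ would give one from $q_0$ to $p_0$. Lemma \ref{lem:C} would then yield $\tau(p_0)-\tau(q_0)\geq|X(q_0)-X(p_0)|$, contradicting \eqref{eq:mid}.

Finally, suppose that $\gamma$ meets no horizon, and put $\varpi:=\sqrt{r_0^2+1}$. Since $|X|^2=r^2+\sin^2\theta$, we have $|X|\geq r$ on $\mathcal C$ and $|X|\leq\varpi$ on $\{r=r_0\}$. On the first piece, Lemma \ref{lem:C} gives
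\[
[t]=[\tau]+S(r(p))-S(r_0)\geq[\tau]\geq|[X]|\geq r(p)-\varpi .
\]
Applying the reflection, we get $[t]\geq r(q)-\varpi$ on the last piece. On the middle piece $[t]>-2\varpi$, by \eqref{eq:mid}. Adding the three inequalities and undoing the normalization $a=1$ gives \eqref{eq:delay}.
\end{proof}

\appendix
\section{Three elementary estimates}\label{app}

In the first two lemmas, $0\leq b\leq m\leq1$, $m>0$, $y_1>0$ and $y_1\geq\sqrt b$.

\begin{lem}\label{lem:A1}
We have
\[
(m-b)\int_{y_1}^\infty\frac{(y^2-b)\,dy}{(y^2+m)^{3/2}\sqrt{(y-y_1)(y-\sqrt b)}}\leq\pi\sqrt{\frac{1-b}2}.
\]
\end{lem}

\begin{proof}
For $y>y_1$,
\[
y+\sqrt b\leq\sqrt{y^2+m}\,\sqrt{1+b/m},\qquad \frac{y-\sqrt b}{y-y_1}\leq\frac{y(y+y_1)}{y^2-y_1^2}\leq\frac{2y^2}{y^2-y_1^2}.
\]
So the integral is at most
\[
\sqrt{\frac{2(m+b)}m}\int_{y_1}^\infty\frac{y\,dy}{(y^2+m)\sqrt{y^2-y_1^2}}=\sqrt{\frac{2(m+b)}m}\;\frac{\pi}{2\sqrt{m+y_1^2}}\leq\frac\pi{\sqrt{2m}} .
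\]
Conclude with $(m-b)/\sqrt m\leq\sqrt{m-b}\leq\sqrt{1-b}$.
\end{proof}

\begin{lem}\label{lem:A2}
Let $y_2\geq y_1$ and $\alpha:=\arccos\sqrt{(1+y_1^2)/(1+y_2^2)}$. Then
\[
(m-b)\int_{y_1}^{y_2}\frac{(y^2-b)\,dy}{(y^2+m)^{3/2}\sqrt{y^2-y_1^2}}\leq\frac{(1-b)\,\alpha}{\sqrt2}.
\]
\end{lem}

\begin{proof}
Put
\[
\sigma:=\sqrt{m+y_1^2},\qquad \nu:=m/\sigma^2\leq1,\qquad \alpha_m:=\arctan\Big(\sqrt{y_2^2-y_1^2}\big/\sigma\Big).
\]
Use $m-b\leq m(1-b)$ and $y^2-b\leq y^2$, and substitute $\sqrt{y^2-y_1^2}=\sigma\tan x$. The left side is then at most $1-b$ times
\[
\frac m\sigma\int_0^{\alpha_m}\sqrt{1-\nu\cos^2x}\,dx\leq\sigma\alpha_m\cdot\nu\sqrt{1-\nu/2}.
\]
Here we used the concavity of the square root and the fact that the mean of $\cos^2x$ over $[0,\alpha_m]$ is at least $1/2$.

Both $\sigma\alpha_m$ and $\nu\sqrt{1-\nu/2}$ are non-decreasing in $m$. At $m=1$ we have $\alpha_m=\alpha$ and $\sigma=\nu^{-1/2}$. The product is then $\alpha\sqrt{\nu(1-\nu/2)}\leq\alpha/\sqrt2$.
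\end{proof}

\begin{lem}\label{lem:A3}
Let $\delta,\alpha\in[0,\pi/2)$ and $0<\omega\leq\frac\pi2\sin\delta+\frac\alpha{\sqrt2}\cos^2\delta$. Then $\sin\omega\geq\omega\cos\delta\cos\alpha$.
\end{lem}

\begin{proof}
Define $Y\in(0,\pi/2)$ by $\cos Y=\cos\delta\cos\alpha$. On the unit sphere, $Y$ is the length of the great circle arc from the point of latitude and longitude $(0,0)$ to the point $(\delta,\alpha)$. The latitude stays in $[0,\delta]$ along this arc, so $Y^2\geq\delta^2+\alpha^2\cos^2\delta$. Since $\pi^2/4+1/2<3$, the Cauchy--Schwarz inequality gives
\[
\omega\leq\frac\pi2\,\delta+\frac1{\sqrt2}\,\alpha\cos\delta\leq\sqrt3\,Y<\pi .
\]
The function $\sin x/x$ decreases on $(0,\pi)$. By Taylor's formula and $Y^2<5/2$,
\[
\frac{\sin\omega}\omega\geq\frac{\sin(\sqrt3\,Y)}{\sqrt3\,Y}\geq1-\frac{Y^2}2+\frac{3Y^4}{40}-\frac{3Y^6}{560}\geq1-\frac{Y^2}2+\frac{Y^4}{24}\geq\cos Y .\qedhere
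\]
\end{proof}

\end{document}
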